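# Compacting by Pushing Lines: Optimal In-Place Reconfiguration without Losing Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

In the line-pushing model for modular robots, one move shifts a run of consecutive modules in a row or column by one cell. Almethen, Michail, and Potapov [Theoretical Computer Science, 2020 and 2022] showed that any connected planar configuration of $n$ modules can be turned into any other with $O(n\log n)$ moves if the robot may fall apart on the way, and with $O(n\sqrt n)$ moves if it must stay connected. They asked whether $O(n\log n)$ moves suffice in the connected setting, and whether $\Omega(n\log n)$ moves are necessary.

We answer both questions affirmatively, in every fixed dimension $d\ge2$. Straightening a diagonal takes $\Omega(n\log n)$ moves, even if connectivity is ignored. Conversely, we give a connectivity-preserving algorithm that makes $O(n\log(2\bar V/n))$ moves, where $\bar V$ is the larger of the volumes of the two bounding boxes. No module ever leaves the union of these boxes. The bound is always $O(n\log n)$, it is linear for configurations of constant density, and its dependence on $n$ and $\bar V$ is tight. The algorithm applies the gather-and-compact principle, which Akitaya et al. developed for sliding squares, at every scale.

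## 1 Introduction

A modular robot consists of many identical units on a lattice, and it changes shape by rearranging them. The units typically depend on each other for support and power, so the robot should remain in one piece throughout. The number of moves that this requires depends on what a single move can do.

In the *sliding model*, a move takes one module to a nearby cell. Here $\Theta(n^2)$ moves are sufficient and sometimes necessary, in the plane [9] and in higher dimensions [1]. The Gather&Compact algorithm of Akitaya et al. [2] refines the planar bound to $O(\bar Pn)$, where $\bar P$ is the larger perimeter of the two bounding boxes. Later work gives optimal compaction of cubes [11] and fast parallel schedules [3, 4].

The *line-pushing model* of Almethen, Michail, and Potapov [5] avoids the quadratic barrier by letting a module push the modules in front of it. We state the model for any fixed dimension $d\ge 2$; the original is the case $d=2$. A *configuration* $C$ is a set of $n$ cells of $\mathbb Z^d$, each holding one unlabeled module. Let $p\in C$ and $q\notin C$ lie on a common axis-parallel line, with all cells between them in $C$. A *line move* pushes the modules from $p$ onwards one step towards $q$. The result is $C-p+q$, and the move is reversible.

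Two cells are *adjacent* if their $L_\infty$-distance is $1$, and *face-adjacent* if their $L_1$-distance is $1$. As in [5, 6], connectivity refers to adjacency, and a sequence of moves *preserves connectivity* if all its configurations are connected. (Face-connectivity would be too restrictive, since a straight line could then only travel along its own axis.) The target configuration specifies a shape and may be translated.

Almethen et al. [5] proved that $O(n\log n)$ moves suffice if connectivity may be broken, and they left a suspected $\Omega(n\log n)$ lower bound open. In a second paper [6] they preserved connectivity with $O(n\sqrt n)$ moves in general, and with $O(n\log n)$ moves if both adjacency graphs have a Hamiltonian path; see [7] for distributed line formation in the Hamiltonian case. The arXiv version of [6] also proves $\Omega(n\log n)$ lower bounds for two restricted classes of strategies. It closes by asking for a universal connectivity-preserving transformation with $O(n\log n)$ moves, and for a general lower bound. To our knowledge both problems have remained open.

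We solve both. In Section 2 we prove an $\Omega(n\log n)$ lower bound for arbitrary sequences of line moves. In Section 3 we match it with a connectivity-preserving algorithm. The algorithm is *in-place*: all modules stay in the union of the two bounding boxes. It is also *input-sensitive*: if each bounding box has at most $\bar V$ cells, it makes $O(n\log(2\bar V/n))$ moves. Our lower bound matches this finer bound as well. Logarithms are binary unless indicated otherwise, and hidden constants depend only on $d$.

**Comparison with Gather&Compact.** The key idea of [2] is to collect squares from the leaves of a tree until they are as numerous as the perimeter of the bounding box. Such a group can reach across the box without letting go of the rest of the robot, so it can be compacted without following the winding shape of the input. We use this idea locally. A supply of $\Theta(\ell)$ gathered modules can span the bounding box of the next $\ell$ steps of a tree traversal with straight roads, on which a module travels at constant cost. With these roads we gather the modules of those steps, and the supply grows geometrically. Like [2], we then pass through a monotone configuration and deploy the target by reversing moves. Temporary scaffolds go back to [12, 13].

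**Comparison with Almethen, Michail, and Potapov.** Doubling and recursive halving along a path already appear in the algorithm of [6] for Hamiltonian shapes. Their "transparency" property, which lets a line pass through occupied cells, is the precursor of our Lemma 8. In a general configuration, roads on different levels of the recursion overlap each other and the remaining tree, and the bounding box may have no free space nearby. We therefore design the algorithm in a relaxed model in which modules can be stacked. We then prove that line moves simulate this model with constant overhead. The simulation adapts a classical fact about hashing with linear probing: the set of occupied slots does not depend on the insertion order (see [10, Section 6.4]).

## 2 Lower bound

In this section we prove the following theorem. The *diagonal* is the configuration $\{(i,i):1\le i\le n\}$, and a *line* consists of $n$ consecutive cells parallel to an axis. Omitted coordinates are zero.

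**Theorem 1.** *Let $n\ge4$. The following bounds hold for every position and orientation of the target line, even if connectivity need not be preserved.*

*(a) Transforming the diagonal into a line takes at least $\frac1{10}n\log n-2n$ line moves.*

*(b) For every $V$ with $2n\le V\le n^d$, there is a connected configuration of $n$ modules, with a bounding box of at most $V$ cells, that takes $\Omega(n\log(2V/n))$ line moves to transform into a line.*

A module can travel far in one move only along a long straight run of modules. Such a run leads away from the diagonal, so earlier moves must have built it. We show that, at each scale, either the traveling or the building costs $\Omega(n)$. This is similar in spirit to the trade-off between the depth and the weight of spanning trees due to Dinitz, Elkin, and Solomon [8], although we do not use their results.

Throughout this section, the *distance* between two cells is the $L_\infty$-distance of their projections to the first two coordinates.

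**Lemma 2.** *Suppose that $m$ line moves transform $C$ into $C'$, where $|C|=n$. Let $g$ be a positive integer, and let $D\subseteq C$ consist of cells $(x,y)$ with $x\equiv y\pmod g$. For $p\in D$, let $\delta(p)$ be the distance from $p$ to the nearest cell of $C'$. Then*
$$5m+4n\ \ge\ \sum_{p\in D}\log_4\min\{\delta(p)+1,\ g/6\}.$$

*Proof.* Place a token on each cell of $C$. When a move vacates one cell and fills another, let the token on the vacated cell *jump* to the filled cell, and leave all other tokens where they are. There are $m$ jumps in total.

Project everything to the first two coordinates, and let $N$ be the projection of the set of cells that are ever occupied. Each move fills one cell, so $|N|\le n+m$. Each jump projects to a single cell or to a horizontal or vertical segment, all of whose cells lie in $N$.

Consider the pairs $(p,s)$ with $p\in D$, $s\in\{1,4,16,\dots\}$, $s\le\delta(p)$, and $6s<g$. For any $X>0$, at least $\log_4X$ of the numbers $1,4,16,\dots$ are smaller than $X$. Hence the number of pairs is at least the sum in the statement.

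Call $(p,s)$ *stopping* if some jump of the token from $p$ ends at a distance in $[s,4s)$ from $p$. These intervals are disjoint for different $s$, so at most $m$ pairs are stopping.

Now let $(p,s)$ be a pair that is not stopping. Its token starts at $p$ and ends at distance at least $s$ from $p$. So one of its jumps starts at distance less than $s$ and ends at distance at least $4s$. Write the cells along this jump as $p+(u,v)$. One of $u$ and $v$ is constant, with absolute value less than $s$. The quantity $|u-v|$ is less than $2s$ at the start, is more than $3s$ at the end, and changes by one from cell to cell. Thus the jump contains $s$ cells of $N$ with
$$2s<|u-v|\le3s\qquad\text{and}\qquad\min\{|u|,|v|\}<s. \tag{1}$$
Charge $1/s$ to each of them.

We bound the total charge to a cell $z=(x,y)$. Suppose that $(p,s)$ charges $z$, where $p=(x_p,y_p)$. Since $3s<g/2$, the number $x_p-y_p$ is the unique multiple of $g$ nearest to $x-y$. So $z$ determines the diagonal through $p$, and with it $|u-v|$. The intervals $(2s,3s]$ are disjoint, so $z$ also determines $s$. On that diagonal, at most $2(2s-1)$ cells $p$ satisfy the second condition in (1). The total charge to $z$ is therefore less than $4$.

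It follows that at most $4|N|\le4(n+m)$ pairs are not stopping. ∎

*Proof of Theorem 1.* Consider $g$ consecutive cells of $D$ on one diagonal. They lie in distinct rows and distinct columns, while the target line projects into a single row or column. Hence the $i$-th smallest value of $\delta(p)+1$ among them is at least $i/2$. Since also $g/6\ge i/6$, these cells contribute at least
$$\log_4(g!/6^g)\ \ge\ g\log_4(g/17)$$
to the sum in Lemma 2. Taking $g=n$ proves (a).

For (b) we may assume that $V\le n^2$, since decreasing $V$ to $n^2$ changes the bound by a constant factor only. Let $g=\lfloor V/(2n)\rfloor$ and $k=\lfloor n/(2g)\rfloor$. Then $1\le g\le n/2$ and $n/4\le kg\le n/2$. The configuration is a saw, with base $\{(x,0):1\le x\le n-kg\}$ and teeth
$$D=\{(ig+y,\,y):0\le i<k,\ 1\le y\le g\}.$$
It is connected, it has $n$ modules, and its bounding box has at most $n(g+1)\le V$ cells.

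Every line misses all of $D$ or all but one cell of the base. A move vacates only one cell, so $m\ge n/4$. Lemma 2 also gives $5m+4n\ge kg\log_4(g/17)$. Together these bounds yield $m=\Omega(n\log 2g)=\Omega(n\log(2V/n))$. ∎

## 3 Input-sensitive in-place algorithm

We begin with some terminology. Let $C$ be a connected configuration of $n\ge2$ modules, let $B$ be its bounding box, and let $V=|B|$. Each side of $B$ has at most $n$ cells, so $n\le V\le n^d$. We take the coordinatewise smallest cell of $B$ as the *origin*. A configuration $M\subseteq\mathbb Z_{\ge0}^d$ is *monotone* if $q\in M$ and $0\le p\le q$ (coordinatewise) imply $p\in M$. Monotone configurations are connected.

A *path* is a sequence of distinct cells in which consecutive cells are face-adjacent. Its *inner cells* are all but the first and the last. Its *segments* are its maximal straight parts, and consecutive segments meet in a *bend*. The *road* from $a$ to $b$ is the path that corrects the first coordinate, then the second, and so on. It has at most $d$ segments and at most $d\|a-b\|_\infty$ cells other than $a$. It lies in every box that contains $a$ and $b$.

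**Stacks and transfers.** A *stacked configuration* is a finite multiset of cells. It is *connected* if its set of occupied cells is nonempty and connected. We write $+$ for the sum of multisets, and $k\cdot a$ for a stack of $k$ modules on cell $a$.

Let $\nu$ be connected, and let each of the cells $a$ and $b$ be occupied in $\nu$ or adjacent to such a cell. Replacing $\nu+a$ by $\nu+b$ is a *transfer* if some path from $a$ to $b$ with at most $2d$ segments has all its inner cells occupied in $\nu$. Transfers preserve connectivity and are reversible. We combine them into two operations.

- *Hopping.* If $b$ is occupied in $\nu$ and $a$ is adjacent to $b$, then at most $d$ transfers turn $\nu+a$ into $\nu+b$. The module corrects one coordinate at a time, so it stays adjacent to $b$ until it arrives.

- *Building and dismantling.* A *scaffold* with root $r$ is a set $S$ of cells that is a union of paths starting at $r$, each with at most $2d$ segments. Let $\beta$ be any connected stacked configuration that occupies $r$. Then $|S|-1$ transfers turn $\beta+(|S|-1)\cdot r$ into $\beta+(S-r)$: take the paths one by one and fill each from $r$ outwards, skipping the cells that have already received a module. This *builds* $S$, and the reverse sequence *dismantles* $S$.

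A scaffold places a module of its own on every cell of $S-r$, even where $\beta$ already has one. We may dismantle it with a different $\beta$ than we built it with, as long as the new $\beta$ is connected and occupies $r$.

**Algorithmic outline.** We traverse a spanning tree of $C$ and add each module to a stack of spare modules when we leave it for the last time. In Section 3.1 we show that $O(\ell)$ spare modules suffice to gather along $\ell$ steps of the traversal with $O(\ell\log2\ell)$ transfers. In Section 3.2 we replace the upper levels of this recursion by a single scaffold, which lowers the cost to $O(\ell\log(2V/\ell))$. Applying this to stretches of geometrically increasing length compacts $C$ into one stack, which we unfold into a monotone configuration. In Section 3.3 we replace each transfer by $O(1)$ line moves inside $B$. Section 3.4 connects any two monotone configurations.

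**Theorem 3.** *Let $C$ and $C'$ be connected configurations of $n$ modules in $\mathbb Z^d$, translated so that their bounding boxes $B$ and $B'$ have the same origin. Let $\bar V=\max\{|B|,|B'|\}$. Then $O(n\log(2\bar V/n))$ line moves transform $C$ into $C'$, preserving connectivity and keeping all modules in $B\cup B'$. In particular, $O(n\log n)$ moves always suffice.*

*Proof.* By Lemmas 6 and 9 below, we can transform $C$ inside $B$ into a monotone configuration $M$ within the stated bound, preserving connectivity. Likewise we can transform $C'$ inside $B'$ into a monotone configuration $M'$. We run the first sequence, turn $M$ into $M'$ with at most $dn$ moves by Lemma 10, and run the second sequence backwards. The last claim follows from $\bar V\le n^d$. ∎

All steps are constructive, and the moves can be computed in polynomial time.

### 3.1 Gathering

Take a rooted spanning tree of the adjacency graph of $C$, and let $w_0$ be a deepest leaf. Perform a depth-first traversal that begins by descending to $w_0$, and discard this initial descent. What remains is a walk $w_0,w_1,\dots,w_\tau$ that ends at the root, with $\tau\le2n$. Consecutive cells are adjacent, so $\|w_i-w_j\|_\infty\le|i-j|$.

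A step from a node to its parent *releases* that node. Let $R_t$ be the set of cells not released in the first $t$ steps, and let $\varphi_t=n-|R_t|$. Thus
$$C=R_0\supseteq R_1\supseteq\dots\supseteq R_\tau=\{w_\tau\}.$$
A node is released only after all its descendants, and it is never visited again. Hence $R_t$ is connected and contains $w_j$ for all $j\ge t$. Since $w_t$ is no deeper than $w_0$, at least half of the first $t$ steps go up. Therefore
$$t/2\le\varphi_t\le t. \tag{2}$$

In the next lemma, $\beta$ holds the modules that belong to higher levels of the recursion. We call the $k$ additional modules on $w_j$ *spare*. All transfers in this section and the next stay in $B$.

**Lemma 4.** *Let $0\le i<j\le\tau$, let $\ell=j-i$, and let $k\ge d(\ell-1)$. Let $\beta$ be a multiset of cells of $B$ such that $R_j+\beta$ is connected. Then $O(\ell\log2\ell)$ transfers turn*
$$R_i+\beta+k\cdot w_j\qquad\text{into}\qquad R_j+\beta+(k+\varphi_j-\varphi_i)\cdot w_j .$$

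*Proof.* For every $t\le j$, the set $R_t$ is connected and contains $R_j$. So $R_t+\beta$ is connected and occupies $w_j$. We use induction on $\ell$.

Let $\ell=1$. If the step goes down, then $R_i=R_j$ and there is nothing to do. Otherwise $R_i=R_j+w_i$, and the module on $w_i$ hops to $w_j$.

For $\ell\ge2$, let $h=i+\lfloor\ell/2\rfloor$ and proceed as follows.

1. Build the road $S$ from $w_j$ to $w_h$, as a scaffold with root $w_j$. This uses at most $d(j-h)$ spare modules.
2. Transfer $d(h-i-1)$ spare modules along $S$ to $w_h$. There are enough, since $d(j-h)+d(h-i-1)=d(\ell-1)$.
3. Apply the induction hypothesis to $[i,h]$. The role of $\beta$ is played by the sum of $\beta$, $S-w_j$, and the spare modules still on $w_j$. Together with $R_h$ this is connected, because $S$ is a path starting at $w_j\in R_h$.
4. Transfer the $d(h-i-1)+\varphi_h-\varphi_i$ spare modules on $w_h$ back along $S$, and dismantle $S$. The result is $R_h+\beta+(k+\varphi_h-\varphi_i)\cdot w_j$.
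5. Apply the induction hypothesis to $[h,j]$.

Steps 1, 2, and 4 take $O(\ell)$ transfers, and the two recursive calls have lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. The total is $O(\ell\log2\ell)$. ∎

### 3.2 Compacting

If a long stretch of the walk lies in a small box, then many of its roads can be shared. We route them along a coarse grid.

**Lemma 5.** *Let $0\le i<j\le\tau$, let $\ell=j-i\le V$, and let $k\ge5d\ell$. Then $O(\ell\log(2V/\ell))$ transfers turn $R_i+k\cdot w_j$ into $R_j+(k+\varphi_j-\varphi_i)\cdot w_j$.*

*Proof.* Let $s=\lceil V/\ell\rceil$. It suffices to use $O(\ell\log2s)$ transfers. If $\ell\le s$, then Lemma 4 does this, so assume that $s<\ell$.

Let $Q\subseteq B$ be the bounding box of $w_i,\dots,w_j$. Its side lengths $\sigma_1,\dots,\sigma_d$, counted in cells, are at most $\ell+1$, and their product is at most $V$. Let $G$ be the set of cells of $Q$ that agree with $w_j$ modulo $s$ in at least $d-1$ coordinates. This is a union of axis-parallel grid lines. Those parallel to the first axis contain at most
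$$\sigma_1\lceil\sigma_2/s\rceil\cdots\lceil\sigma_d/s\rceil$$
cells. If $\sigma_2,\dots,\sigma_d\le s$, this number is $\sigma_1\le2\ell$. Otherwise some factor $\lceil\sigma_x/s\rceil$ is at most $2\sigma_x/s$, and each other factor is at most the corresponding side length. The number is then at most $2V/s\le2\ell$. The same holds for each axis, so $|G|\le2d\ell$.

Cut $[i,j]$ into $\lceil\ell/s\rceil$ consecutive pieces of length at most $s$. For a piece $[i',j']$, round each coordinate of $w_{j'}-w_j$ towards zero to a multiple of $s$, and add $w_j$. This gives a cell $u\in Q$ with $\|u-w_{j'}\|_\infty<s$. The *access path* of the piece is the road from $w_j$ to $u$, followed by the road from $u$ to $w_{j'}$. It is monotone in each coordinate, so it is indeed a path, and it has at most $2d$ segments. Its first road lies in $G$. Hence the access paths form a scaffold $S$ with root $w_j$ and
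$$|S|\le2d\ell+\lceil\ell/s\rceil\, ds\le4d\ell .$$

Build $S$. At least $d\ell\ge ds$ spare modules remain. Now handle the pieces $[i',j']$ in order. Send $ds$ spare modules along the access path, apply Lemma 4 to $[i',j']$, and bring these modules and the newly released ones back to $w_j$. Here $\beta$ consists of $S-w_j$ and the spare modules left on $w_j$, and $R_{j'}+\beta$ is connected because $w_j\in R_{j'}$. After the last piece, dismantle $S$.

This takes $O(\ell)+\lceil\ell/s\rceil\cdot O(s\log2s)=O(\ell\log2s)$ transfers. ∎

We start without any spare modules, but by (2) the traversal produces them fast enough.

**Lemma 6.** *There is a sequence of $O(n\log(2V/n))$ transfers inside $B$ that turns $C$ into a monotone configuration with one module per cell.*

*Proof.* Let $\mu_t=R_t+\varphi_t\cdot w_t$. Then $\mu_0=C$ and $\mu_\tau=n\cdot w_\tau$. While $t<\min\{10d,\tau\}$, we get from $\mu_t$ to $\mu_{t+1}$ by letting all spare modules hop to $w_{t+1}\in R_t$ and applying Lemma 4 to $[t,t+1]$. This takes $O(1)$ transfers in total.

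After that we work in rounds. A round starts from $\mu_t$ with $10d\le t<\tau$ and ends in $\mu_{t+\ell}$, where
$$\ell=\min\{\lfloor t/(10d)\rfloor,\ \tau-t\}.$$
We have $1\le\ell\le n\le V$, and $\varphi_t\ge5d\ell$ by (2).

The round first moves the spare modules from $w_t$ to $w_{t+\ell}$, if these cells differ. Both cells lie in $R_t$. Fill the inner cells of the road between them, as a scaffold with root $w_t$, and transfer the remaining spare modules across. Then dismantle the inner cells, now as a scaffold with root $w_{t+\ell}$. By (2) this takes $O(t)$ transfers. Applying Lemma 5 to $[t,t+\ell]$ completes the round.

Since $\log(n/\ell)=O(\sqrt{n/\ell})$ and $\ell\le t\le 2n$, the cost of the round is
$$O\big(t+\ell\log(2V/\ell)\big)=O\big(\ell\log(2V/n)+\sqrt{nt}\,\big).$$
The values of $\ell$ sum to at most $2n$. Every round except the last multiplies $t$ by at least $1+1/(20d)$, so the values of $\sqrt{nt}$ sum to $O(n)$. Thus we reach $n\cdot w_\tau$ after $O(n\log(2V/n))$ transfers.

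Next we move the stack to the origin in at most $d$ straight legs. A leg has at most $n$ cells. So we can build it from its first cell, transfer the remaining spare modules to its last cell, and dismantle it with the last cell as root. This takes $O(n)$ transfers.

Finally, let $M$ consist of the first $n$ cells of $B$ in lexicographic order. This set is monotone, so it contains the road from the origin to each of its cells. It is therefore a scaffold rooted at the origin, and we build it with $n-1$ transfers. ∎

### 3.3 Flattening stacks

We return to ordinary configurations and line moves. Suppose that a set $U$ contains a path from $p$ to $q$ with bends $c_1,\dots,c_t$, in this order. Then
$$U-q,\quad U-c_t,\quad\dots,\quad U-c_1,\quad U-p$$
is a sequence of $t+1$ line moves, which we call a *shift* along the path. Its net effect is to move a module from $p$ to $q$. However, vacating a bend may disconnect the configuration. The next lemma describes when this happens. A *direction* is a unit vector parallel to an axis.

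**Lemma 7.** *Let $e$ and $f$ be perpendicular directions, and let $U$ be a connected set containing $c$, $c+e$, and $c+f$. If $U-c$ is disconnected, then the following hold.*

*(i) Some $z\in U$ adjacent to $c$ has $\langle z-c,e\rangle=\langle z-c,f\rangle=-1$ and lies in a different component of $U-c$ than $c+e$ and $c+f$.*

*(ii) Neither $c-e$ nor $c-f$ lies in $U$.*

*(iii) Every box containing $U$ contains $c+xe+yf$ for all $x,y\in\{-1,0,1\}$.*

*Proof.* Every component of $U-c$ contains a neighbor of $c$. The cells $c+e$ and $c+f$ are adjacent, so they share a component. Let $z$ be a neighbor of $c$ in another component. If $\langle z-c,e\rangle\ge0$, then $z$ would be equal or adjacent to $c+e$. The same holds for $f$, which proves (i).

The cell $c-e$ is adjacent to both $z$ and $c+f$, so it is not in $U$. By symmetry we obtain (ii). Finally, (iii) holds because the box contains $c$, $c+e$, $c+f$, and $z$. ∎

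The empty cells in (ii) allow a detour of constant length around such a bend. This gives the following lemma, whose case analysis is in Appendix A.

**Lemma 8.** *Let $K$ be a connected subset of a box $B$, and let $p,q\in B\setminus K$ be distinct cells adjacent to $K$. Suppose that some path from $p$ to $q$ with $t$ bends has all its inner cells in $K$. Then at most $5t+1$ line moves inside $B$ transform $K+p$ into $K+q$ while preserving connectivity.*

We can now dispose of the stacks.

**Lemma 9.** *Let $C$ and $M$ be connected configurations in a box $B$, with one module per cell. If $m$ transfers inside $B$ turn $C$ into $M$, then so do $O(m)$ line moves inside $B$ that preserve connectivity.*

*Proof.* We order the cells of $B$ and let stacks overflow along this order.

*The order.* In one dimension, the *snake order* is the natural order. In dimension $d$, it visits the layers of $B$ by increasing last coordinate, alternately in $(d-1)$-dimensional snake order and in its reverse. Consecutive cells are face-adjacent.

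Any two cells are joined by a path with at most $\lambda_d$ segments that stays in the interval of the order between them, where $\lambda_1=1$ and $\lambda_d=2\lambda_{d-1}+d+2$. For cells in one layer this holds by induction. Otherwise, go from the earlier cell to the last cell of its layer, and step into the next layer. If there are intermediate layers, they form a box; cross it by a road to its last cell and step out. We are now on the first cell in the layer of the later cell, and we finish by induction.

*The overflow.* For $K\subsetneq B$ and $a\in B$, let $\rho_K(a)$ be the first cell of $B\setminus K$ at or after $a$. If there is none, let it be the last cell of $B\setminus K$. In both cases,
$$\text{the closed interval between $a$ and $\rho_K(a)$ lies in } K+\rho_K(a). \tag{3}$$
Given a multiset $\mu$ of at most $|B|$ cells of $B$, start with $K=\emptyset$, and for each element $a$ of $\mu$ in turn, add $\rho_K(a)$ to $K$. Call the resulting set $F(\mu)$.

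This set does not depend on the order of the elements. To see this, it suffices to exchange two consecutive elements $a$ and $b$; let $K$ be the set just before they are inserted. If $\rho_K(a)\ne\rho_K(b)$, then each receives the same cell in either order. If $\rho_K(a)=\rho_K(b)=z$, then whichever comes first receives $z$. The other receives the successor of $z$ in $B\setminus K$, or the predecessor if $z$ is last. So the same two cells are added in either order.

By (3), $F(\mu)$ contains every occupied cell of $\mu$, and every cell of $F(\mu)$ is connected within $F(\mu)$ to such a cell. Hence $F(\mu)$ is connected whenever $\mu$ is. Moreover, $F(C)=C$ and $F(M)=M$.

*The simulation.* Consider a transfer from $\nu+a$ to $\nu+b$. Let $K=F(\nu)$, $p=\rho_K(a)$, and $q=\rho_K(b)$. Inserting the transferred module last shows that
$$F(\nu+a)=K+p\qquad\text{and}\qquad F(\nu+b)=K+q.$$
If $p=q$, no move is needed, so let $p\neq q$. The sets $K$, $K+p$, and $K+q$ are connected, so $p$ and $q$ are adjacent to $K$.

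Walk from $p$ to $a$ within their interval, then from $a$ to $b$ along the path of the transfer, and then from $b$ to $q$ within their interval. This walk consists of at most $2\lambda_d+2d$ straight parts. By (3), and since $K$ contains all occupied cells of $\nu$, it lies in $K+p+q$. Deleting closed subwalks does not increase the number of straight parts, and it leaves a path from $p$ to $q$ whose inner cells lie in $K$. By Lemma 8, $O(1)$ line moves transform $K+p$ into $K+q$ as required. ∎

### 3.4 Transforming monotone configurations

We choose the modules to be moved by their coordinate sums, as Akitaya et al. [2] do for sliding squares. With line moves, each of them costs only a constant.

**Lemma 10.** *Let $M$ and $M'$ be monotone configurations of $n$ modules. Then at most $dn$ line moves inside $M\cup M'$ transform $M$ into $M'$ while preserving connectivity.*

*Proof.* Suppose that $M\ne M'$. Choose $p\in M\setminus M'$ with maximum coordinate sum and $q\in M'\setminus M$ with minimum coordinate sum. Then $p$ is a maximal element of $M$, and all cells $z\neq q$ with $0\le z\le q$ lie in $M\cap M'$. Hence both $U=M+q$ and $U-p$ are monotone.

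Starting at $p$, first decrease, one at a time, the coordinates that are larger than those of $q$. Then increase the ones that are smaller. This is a path in $U$ from $p$ to $q$ with at most $d$ segments. The shift along it turns $M$ into $U-p$ with at most $d$ moves.

Suppose that $U-c$ is disconnected for some bend $c$, whose neighbors on the path are $c+e$ and $c+f$. Take $z$ as in Lemma 7(i).

- If $e$ is a positive direction, then $c-e$ agrees with $z$ along the axis of $e$, so $0\le c-e\le c$. Thus $c-e\in U$, contradicting Lemma 7(ii).
- If $e$ is a negative direction, then $z+e$ agrees with $c$ along the axis of $e$, so $0\le z+e\le z$. Thus $z+e\in U$. This cell differs from $c$ and is adjacent to both $z$ and $c+e$, contradicting Lemma 7(i).

So the shift preserves connectivity. It decreases $|M\setminus M'|$ by one, and we repeat it at most $n$ times. ∎

## 4 Conclusion

Reconfiguration by line moves takes $\Theta(n\log n)$ moves in the worst case, in every fixed dimension $d\ge2$. In terms of the volume of the bounding boxes, the worst case is $\Theta(n\log(2\bar V/n))$ for $2n\le\bar V\le n^d$. The lower bounds allow the robot to disconnect and to use unlimited space, whereas the algorithm keeps it connected and in place. These two requirements therefore cost only a constant factor in the worst case.

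We do not know whether the same is true for each individual pair of configurations, or how well the minimum number of moves for a given pair can be approximated. Our algorithm is centralized. It would be interesting to achieve $O(n\log n)$ moves for all connected configurations in the distributed model of [7].

## References

[1] Z. Abel, H. A. Akitaya, S. D. Kominers, M. Korman, and F. Stock. A universal in-place reconfiguration algorithm for sliding cube-shaped robots in a quadratic number of moves. In *Proc. SoCG*, 2024.

[2] H. A. Akitaya, E. D. Demaine, M. Korman, I. Kostitsyna, I. Parada, W. Sonke, B. Speckmann, R. Uehara, and J. Wulms. Compacting squares: Input-sensitive in-place reconfiguration of sliding squares. In *Proc. SWAT*, 2022. arXiv:2105.07997.

[3] H. A. Akitaya, J. Dorfer, P. Kramer, C. Rieck, G. Shahrouzi, and F. Stock. Sliding cubes in parallel. arXiv:2603.08537, 2026.

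[4] H. A. Akitaya, S. P. Fekete, P. Kramer, S. Molaei, C. Rieck, F. Stock, and T. Wallner. Sliding squares in parallel. In *Proc. ESA*, 2025.

[5] A. Almethen, O. Michail, and I. Potapov. Pushing lines helps: Efficient universal centralised transformations for programmable matter. *Theoretical Computer Science*, 830–831:43–59, 2020. arXiv:1904.12777.

[6] A. Almethen, O. Michail, and I. Potapov. On efficient connectivity-preserving transformations in a grid. *Theoretical Computer Science*, 898:132–148, 2022. arXiv:2005.08351.

[7] A. Almethen, O. Michail, and I. Potapov. Distributed transformations of Hamiltonian shapes based on line moves. arXiv:2108.08953, 2021.

[8] Y. Dinitz, M. Elkin, and S. Solomon. Shallow, low, and light trees, and tight lower bounds for Euclidean spanners. arXiv:0801.3581, 2008.

[9] A. Dumitrescu and J. Pach. Pushing squares around. *Graphs and Combinatorics*, 22:37–50, 2006.

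[10] D. E. Knuth. *The Art of Computer Programming, Volume 3: Sorting and Searching*. Addison-Wesley, second edition, 1998.

[11] I. Kostitsyna, T. Ophelders, I. Parada, T. Peters, W. Sonke, and B. Speckmann. Optimal in-place compaction of sliding cubes. In *Proc. SWAT*, 2024. arXiv:2312.15096.

[12] K. D. Kotay and D. L. Rus. Algorithms for self-reconfiguring molecule motion planning. In *Proc. IROS*, pages 2184–2193, 2000.

[13] A. Nguyen, L. J. Guibas, and M. Yim. Controlled module density helps reconfiguration planning. In *New Directions in Algorithmic and Computational Robotics*, pages 23–36, 2001.

## A Omitted material from Section 3

We first show that a module can always get around a single corner.

**Lemma 11.** *Let $K$ be a connected subset of a box $B$, let $c\in K$, and let $p=c+e$ and $q=c+f$ lie in $B\setminus K$, where $e$ and $f$ are perpendicular directions. Then at most four line moves inside $B$ transform $K+p$ into $K+q$ while preserving connectivity.*

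*Proof.* Write $(x,y)$ for the cell $c+xe+yf$, so that $c=(0,0)$, $p=(1,0)$, and $q=(0,1)$. The set $U=K+p+q$ is connected. We write $a\to b$ for a line move from $K+a$ to $K+b$. Such a move preserves connectivity if $a$ and $b$ are adjacent to $K$.

If $(1,1)\notin K$, use $p\to(1,1)\to q$. The cell $(1,1)$ is adjacent to $c$, and it lies in $B$ because $p$ and $q$ do. From now on assume that $(1,1)\in K$.

If $U-c'$ is connected for $c'=(0,0)$ or for $c'=(1,1)$, shift along the path $p,c',q$. This takes two moves.

Otherwise Lemma 7 applies to $U$ at both $(0,0)$ and $(1,1)$, in each case with the neighbors $p$ and $q$. So the cells $(-1,0)$, $(0,-1)$, $(2,1)$, and $(1,2)$ are not in $K$, and $B$ contains all cells $(x,y)$ with $-1\le x,y\le2$. Three cases remain.

1. If $(1,-1)\notin K$, use $p\to(1,-1)\to(0,-1)\to q$. All these cells are adjacent to $c$, and the last move pushes through $c$.

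2. If $(2,0)\notin K$, use $p\to(2,0)\to(2,1)\to q$. All these cells are adjacent to $(1,1)$, and the last move pushes through $(1,1)$.

3. Suppose that both $(1,-1)$ and $(2,0)$ lie in $K$, and let $U'=K+(-1,0)+(0,-1)$. We claim that $U'-c$ is connected. If not, apply Lemma 7(i) with the directions $-e$ and $-f$. It gives a cell $z$ that is equal or adjacent to $(1,1)$ and is not connected to $(0,-1)$ in $U'-c$. But $(1,1),(2,0),(1,-1),(0,-1)$ is a sequence of adjacent cells in $U'-c$, a contradiction. Hence the four moves
$$K+p,\quad K+(-1,0),\quad U'-c,\quad K+(0,-1),\quad K+q$$
preserve connectivity. The first and the last push through $c$, and the middle two form a shift along $(-1,0),c,(0,-1)$. ∎

*Proof of Lemma 8.* We use induction on $t$. The set $U=K+p+q$ is connected. If $U-c$ is connected for every bend $c$, then the shift along the path preserves connectivity and takes $t+1$ moves. This includes the case $t=0$.

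Otherwise, let $c$ be a bend for which $U-c$ is disconnected. Let $c+e$ precede $c$ on the path, and let $c+f$ follow it. By Lemma 7, the cells $p'=c-e$ and $q'=c-f$ lie in $B\setminus U$. Both are adjacent to $c\in K$.

Following the path from $p$ to $c$ and continuing straight for one step gives a path from $p$ to $p'$. Stepping from $q'$ to $c$ and following the rest of the original path gives a path from $q'$ to $q$. Both paths have their inner cells in $K$, and neither bends at $c$. So their numbers of bends $t_1$ and $t_2$ satisfy $t_1+t_2=t-1$.

We transform $K+p$ into $K+p'$ by induction, then into $K+q'$ by Lemma 11, and then into $K+q$ by induction. This takes at most $(5t_1+1)+4+(5t_2+1)=5t+1$ moves. ∎
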